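\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\bigskip}
\newcommand{\pf}{\noindent{\it Proof}: }

\title{\Large Complete Finsler Metrics with ${\bf K}=0$ and ${\bf S}=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq 2$ we construct an infinite-dimensional family of Finsler metrics on $\R^n$ with zero flag curvature and zero S-curvature which are complete in both directions and are not locally projectively flat. They exist arbitrarily close to any Minkowski norm, and their mean Cartan torsion grows exactly linearly. This answers a question of Z. Shen. We also prove that every complete reversible Finsler surface with zero flag curvature is locally Minkowskian. In higher dimensions we prove the same rigidity when the S-curvature vanishes and parallel transport is close to linear.
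\end{abstract}

\section{Introduction}

A basic question in Finsler geometry is how far a metric of constant flag curvature can be from the standard models. For ${\bf K}=0$ the models are the Minkowski spaces. By a theorem of Akbar-Zadeh \cite{AZ}, a positively complete metric with ${\bf K}=0$ is locally Minkowskian provided that its first and second Cartan torsions are bounded. Berwald's metric on the unit ball \cite{Be} shows that some such condition is needed. That metric is projectively flat and is complete in one direction only. A projectively flat metric with ${\bf K}=0$ which is complete in both directions is Minkowskian (see \cite{Sh3}\cite{LZ}).

Shen \cite{Sh1} used Zermelo navigation to obtain, in each dimension, a Randers metric with ${\bf K}=0$ and ${\bf S}=0$ which is not projectively flat. His metric is incomplete, and he proved that no Randers metric can repair this defect. Randers metrics of constant flag curvature were later classified in \cite{BRS}. In dimension two, Mu, Miao and Huang \cite{MMH} described the rotationally symmetric metrics with ${\bf K}=0$ by means of isochronous centers, and found complete non-Minkowskian ones among them.

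Let ${\cal I}_p(r)$ be the supremum of the norm of the mean Cartan torsion within distance $r$ of $p$. Shen \cite{Sh2} showed that a complete metric with ${\bf K}\leq 0$, constant S-curvature and ${\cal I}_p(r)=o(r)$ has vanishing mean Landsberg curvature. He asked whether $\R^n$ carries a complete non-Landsberg metric with ${\bf K}\leq0$, constant S-curvature and ${\cal I}_p(r)\sim cr$ (\cite{Sh2}, Section 4, problem (a)). The structure of complete metrics with ${\bf K}=0$ and ${\bf S}=0$ is also left open in \cite{HKZ}, where the reversible ones appear as the equality case of sharp uncertainty principles.

In this paper we construct complete metrics with ${\bf K}=0$ and ${\bf S}=0$ in all dimensions, from an arbitrary function of $n$ variables. Here {\it complete} always means that every geodesic is defined on $(-\infty,\infty)$.

\begin{thm}\label{thm1}
Let $n\geq2$, let $\phi$ be a Minkowski norm on $\R^n$, and let $0\neq\psi\in C_c^\infty(\R^n)$. Put
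\be
f:=\e\,(\psi_{x^2},\,-\psi_{x^1},\,0,\dots,0).\label{f}
\ee
For every sufficiently small $\e\neq0$ there is a Finsler metric $F=F_f$ on $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] $F$ is complete, ${\bf K}=0$ and ${\bf S}=0$.
\item[(b)] The fundamental tensors of $F$ and $\phi$ differ by $O(\e)$, uniformly on $T\R^n\setminus\{0\}$.
\item[(c)] ${\cal I}_p(r)=cr+O(1)$ with $c>0$, and $F$ is neither a Landsberg metric nor a Douglas metric. In particular, $F$ is not locally Minkowskian and not locally projectively flat.
\item[(d)] If $F_f$ and $F_{\tilde f}$, built from the same $\phi$, are isometric, then $\tilde f(Lx+b)=Lf(x)$ for some $L\in{\rm GL}(n,\R)$ and $b\in\R^n$.
\end{enumerate}
\end{thm}

The geodesics of $F$ are the boundaries of holomorphic half-planes attached to the totally real submanifold $\{x+if(x)\}\subset\C^n$. The S-curvature vanishes because $dz^1\wedge\cdots\wedge dz^n$ is real on this submanifold. Both ideas are adapted from the work of LeBrun and Mason on Zoll surfaces and split-signature self-dual metrics \cite{LM1}\cite{LM2}.

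It is natural to ask whether such metrics can be reversible, that is, whether one can have $F(-y)=F(y)$. For surfaces the answer is no, even without a condition on the S-curvature.

\begin{thm}\label{thm2}
Every complete reversible Finsler surface with ${\bf K}=0$ is locally Minkowskian.
\end{thm}

This removes the bounds on the Cartan torsions from Akbar-Zadeh's theorem for complete reversible surfaces. For projectively flat metrics it was proved in \cite{Sh3}. The analogous statement for ${\bf K}=1$ is due to Bryant \cite{Br} and Kim-Min \cite{KM}, whose proofs use compactness.

If $M$ is simply connected and ${\bf K}=0$, then the parallel transport $P_x:T_oM\to T_xM$ does not depend on the path. It is linear for all $x$ exactly when $F$ is a Berwald metric.

\begin{thm}\label{thm3}
For each $n\geq 2$ there is $\delta>0$ with the following property. Let $(M,F)$ be a complete, simply connected, reversible Finsler $n$-manifold with ${\bf K}=0$ and ${\bf S}=0$. Suppose that, for some Euclidean norm on $T_oM$,
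\be
\big\|(dP_x|_\eta)^{-1}\circ dP_x|_\xi-{\rm id}\big\|\leq\delta\qquad (x\in M,\ \ \xi,\eta\in T_oM\setminus\{0\}).\label{pinch}
\ee
Then $(M,F)$ is a Minkowski space.
\end{thm}

The metrics of Theorem \ref{thm1} satisfy (\ref{pinch}) for small $\e$. So reversibility cannot be dropped from Theorem \ref{thm2} or Theorem \ref{thm3}. We have not been able to decide whether (\ref{pinch}) can be dropped when $n\geq3$.

\section{Preliminaries}

We follow \cite{BCS}\cite{Sh4}. Let $g_{ij}=\frac12[F^2]_{y^iy^j}$ and let $G^i$ be the geodesic coefficients. Put
\[N^i_j:=G^i_{y^j},\quad N^i_{jk}:=G^i_{y^jy^k},\quad \delta_j:=\pa_{x^j}-N^i_j\pa_{y^i},\quad \delta y^i:=dy^i+N^i_jdx^j.\]
Then $\delta_jF=0$, and the Riemann curvature is $R^i_{\ k}=y^j(\delta_kN^i_j-\delta_jN^i_k)$. One has ${\bf K}=0$ if and only if $[\delta_j,\delta_k]=0$. A nowhere zero vector field $V$ is {\it parallel} if $\pa_{x^j}V^i=-N^i_j(x,V)$.

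Let $dV_F=\sigma_F\,dx^1\cdots dx^n$ be the Busemann-Hausdorff volume form. The distortion, the mean Cartan torsion and the S-curvature are
\[\tau=\ln\frac{\sqrt{\det(g_{ij})}}{\sigma_F},\qquad I_i=\tau_{y^i},\qquad {\bf S}=N^i_i-y^i\pa_{x^i}\ln\sigma_F.\]
The mean Landsberg curvature ${\bf J}$ is the covariant derivative of ${\bf I}$ along geodesics. It vanishes for Landsberg metrics, and so for Berwald metrics. As in \cite{Sh2}, ${\cal I}_p(r)$ is the supremum of $(g^{ij}I_iI_j)^{1/2}$ over the unit vectors at points $x$ with $\min\{d(p,x),d(x,p)\}<r$.

$F$ is a Douglas metric if $G^i-N^m_my^i/(n+1)$ is quadratic in $y$. Locally projectively flat metrics are Douglas metrics. If ${\bf S}=0$, then $N^m_m$ is linear in $y$, so a Douglas metric with ${\bf S}=0$ is a Berwald metric.

If $M$ is complete and simply connected with ${\bf K}=0$, then by the Cartan-Hadamard theorem each $\exp_x$ is a $C^1$ diffeomorphism, smooth away from the origin.

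The proofs of Theorems \ref{thm2} and \ref{thm3} use the following four results. We write $dd^c=\frac i\pi\pa\db$. A singular metric $e^{-2\varphi}$ on a line bundle has curvature $dd^c\varphi$.

\begin{thm}\label{HT}{\rm(\cite{HT})} A locally Lipschitz almost complex structure whose Nijenhuis tensor vanishes almost everywhere admits holomorphic charts of class $C^1$.
\end{thm}

\begin{thm}\label{Ri}{\rm(\cite{Ri}, see also \cite{De2})} If a closed $(1,1)$-current with continuous local potentials dominates a continuous Hermitian metric $\gamma$, then there is a smooth K\"ahler form $\omega\geq\gamma/2$.
\end{thm}

\begin{thm}\label{De}{\rm(\cite{De1}, Th\'eor\`eme 5.1)} Let $(X,\omega)$ be a complete K\"ahler $n$-manifold and $L$ a holomorphic line bundle with a singular metric of curvature $T\geq0$. Suppose that $T\geq c\omega$ on an open set $U$, where $c>0$. Then every $\db$-closed, square integrable, $L$-valued $(n,1)$-form with compact support in $U$ equals $\db u$ for a square integrable $u$.
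\end{thm}

On $\R^m$ put $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $W^{k,p}_\beta$ be the space of $u$ with $\langle z\rangle^{j-\beta-m/p}\nabla^ju\in L^p$ for $j\leq k$, and let $L^p_\beta=W^{0,p}_\beta$.

\begin{thm}\label{Mc}{\rm(\cite{Mc}\cite{Ba})} Let $m\geq3$ and $1<p<\infty$. If $\beta>0$ is not an integer, then $\Delta:W^{2,p}_\beta\to L^p_{\beta-2}$ is onto. If $p>m$, then $|u(z)|\leq C\|u\|_{W^{1,p}_\beta}\langle z\rangle^\beta$.
\end{thm}

\section{Finsler Metrics with ${\bf K}=0$}

Let $V:M\times(\R^n\setminus\{0\})\to TM\setminus\{0\}$ be a diffeomorphism covering the identity of $M$, with $V(x,\lambda\xi)=\lambda V(x,\xi)$ for $\lambda>0$. For fixed $\xi$, we regard $V_\xi=V(\cdot,\xi)$ and $E_a:=\pa V/\pa\xi^a$ as vector fields on $M$. We call $V$ a {\it flat trivialization} if
\[ [E_a,E_b]=0\qquad\mbox{for every fixed }\xi.\]
Equations of this kind are familiar from the self-dual vacuum equations \cite{MN}.

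Define $\Gamma^d_{bc}$ by $\pa_{\xi^b}E_c=\Gamma^d_{bc}E_d$. Since $V=\xi^aE_a$, we have $[V,E_c]=0$. Differentiating in $\xi^b$ gives $[V,\pa_{\xi^b}E_c]=0$. Hence {\it the $\Gamma^d_{bc}$ are constant along the integral curves of $V_\xi$.}

Given a Minkowski norm $\phi$, define $F$ by $F(V(x,\xi))=\phi(\xi)$. Differentiating $F^2/2$ twice in $\xi$, we get
\be
g_{bc}:=g_V(E_b,E_c)=\tfrac12[\phi^2]_{\xi^b\xi^c}-\tfrac12[\phi^2]_{\xi^d}\,\Gamma^d_{bc}.\label{g}
\ee

\begin{lem}\label{lemflat}
Let $V$ be a flat trivialization for which $(g_{bc})$ is positive definite. Then $F$ is a Finsler metric with ${\bf K}=0$. The fields $V_\xi$ are parallel, their integral curves are the geodesics, and ${\bf S}(V_\xi)=-{\rm div}\,V_\xi$ with respect to $dV_F$. If there is a volume form $\nu$ on $M$ with $\nu(E_1,\dots,E_n)=1$ for all $\xi$, then $dV_F$ is a constant multiple of $\nu$ and ${\bf S}=0$.

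Conversely, every Finsler metric with ${\bf K}=0$ on a simply connected manifold arises in this way, with $V(x,\xi)=P_x\xi$ and $\phi=F|_{T_oM}$.
\end{lem}
\pf Define $\tilde N^i_j(x,V(x,\xi)):=-\pa_{x^j}V^i$. Differentiating in $\xi^a$ gives
\be
(\tilde N^i_j)_{y^k}E^k_a=-\pa_{x^j}E^i_a.\label{tors}
\ee
So the $E_a$ commute if and only if $(\tilde N^i_j)_{y^k}$ is symmetric in $j,k$. In that case $\tilde G^i:=\frac12\tilde N^i_jy^j$ satisfies $\tilde G^i_{y^j}=\tilde N^i_j$, by homogeneity.

Let $\Lambda=F^2/2$. Since $\Lambda(V_\xi)$ is constant on $M$, we have $\Lambda_{x^k}=\tilde N^i_k\Lambda_{y^i}$. Contract with $y^k$ and differentiate in $y^l$. This yields $y^k\Lambda_{x^ky^l}-\Lambda_{x^l}=2g_{il}\tilde G^i$, that is, $\tilde G^i=G^i$. Thus the $V_\xi$ are parallel. Their graphs foliate $TM\setminus\{0\}$ and are tangent to the $\delta_j$, so ${\bf K}=0$. The formula for ${\bf S}$ follows from $N^i_i=-\pa_{x^i}V^i$.

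If $\nu(E_1,\dots,E_n)=1$, then each unit ball of $F$ has $\nu$-volume ${\rm Vol}\{\phi<1\}$. So $dV_F$ is a constant multiple of $\nu$. The flow of $V_\xi$ preserves the frame $(E_a)$, hence it preserves $\nu$, and ${\bf S}=0$.

For the converse, parallel transport preserves $F$ and so exists along every curve. It depends only on the end points because $[\delta_j,\delta_k]=0$ and $M$ is simply connected. By (\ref{tors}) it is a flat trivialization. \qed

\begin{lem}\label{lemaff}
Let $(M,F)$ be complete and simply connected with ${\bf K}=0$. Suppose that a $C^1$ map $z:M\to\R^n$ is affine along every geodesic and that $dz$ is invertible at one point. Then $(M,F)$ is a Minkowski space.
\end{lem}
\pf For all $x$ we have $z(\exp_xy)=z(x)+dz_x(y)$. Using the given point, we see that $z$ is bijective. Hence every $dz_x$ is invertible, and $z$ is a smooth diffeomorphism away from $x$. Since $x$ is arbitrary, $z$ is a smooth global chart. In this chart $G^i=0$, so $F_{x^j}=\delta_jF=0$. \qed

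\section{A Boundary Value Problem}

Let $Hu(t)=\frac1\pi\,{\rm p.v.}\!\int u(s)(t-s)^{-1}ds$ be the Hilbert transform. It is an isometry of $L^2(\R)$ and of ${\cal W}:=W^{1,2}(\R)$. It satisfies $H^2=-1$ and commutes with translations and positive dilations. For continuous $u$ with compact support,
\be
tHu=H(tu)+\frac1\pi\int u\,dt.\label{comm}
\ee
Let ${\cal W}_+$ be the algebra of complex functions in ${\cal W}$ whose Fourier transform vanishes on $(-\infty,0)$. It contains $u+iHu$ for every $u\in{\cal W}$. An element of ${\cal W}_+$ which is real valued, or has compact support, is zero.

Let $f$ be given by (\ref{f}), with $\sup\|Df\|\leq1/2$. For $q\in\R^n$ and $\xi\neq0$, we look for a curve
\be
x(t)=q+t\xi+w(t),\qquad w=-H[f(x)].\label{bvp}
\ee
Then $f(x)=Hw$. So $x+if(x)=q+t\xi+(w+iHw)$ extends holomorphically to the upper half-plane.

\begin{lem}
Problem (\ref{bvp}) has a unique solution $w\in L^2(\R,\R^n)$. It lies in ${\cal W}$ and, as an element of ${\cal W}$, depends smoothly on $(\e,q,\xi)$.
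\end{lem}
\pf The map $w\mapsto-H[f(q+t\xi+w)]$ is a contraction of $L^2$. Let $w_k$ be the iterates of $0$ and $x_k$ the corresponding curves. With $L^2$ norms,
\[\|w_{k+1}'\|\leq|\xi|\Big(\|Df(q+t\xi)\|+\sup|D^2f|\,\|w_k\|\Big)+\tfrac12\|w_k'\|.\]
So the iterates are bounded in ${\cal W}$, and the fixed point lies in ${\cal W}$.

The map $(\e,q,\xi,w)\mapsto f(q+t\xi+w)\in{\cal W}$ is smooth, because locally all these functions are supported in one compact interval. The linearization of (\ref{bvp}) is $v\mapsto v+H[av]$, where $a(t)=Df(x(t))$. Give ${\cal W}$ the norm $\|v\|_\eta=\|v\|+\eta\|v'\|$. From $\sup|v|^2\leq\|v\|\|v'\|$ we get
\[\|av\|_\eta\leq\big(\tfrac12+\eta^{1/2}\|a'\|\big)\|v\|_\eta.\]
Taking $\eta$ small, we see that the linearization is invertible. The implicit function theorem now applies. \qed

Define smooth maps
\[\Phi(q,\xi):=x(0),\qquad\Theta(q,\xi):=\frac1\pi\int f(x(t))\,dt.\]
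By uniqueness, for $\lambda>0$ and $t\in\R$,
\be
x(t)=\Phi(q+t\xi,\xi),\quad\Phi(q,\lambda\xi)=\Phi(q,\xi),\quad\Theta(q+t\xi,\xi)=\Theta(q,\xi).\label{inv}
\ee
If the line $q+\R\xi$ misses ${\rm supp}\,\psi$, then $w=0$ and $\Theta=0$. The remaining pairs with $|\xi|=1$ and $q\perp\xi$ form a compact set. Moreover $w=0$ when $\e=0$. By (\ref{inv}) and the embedding ${\cal W}\subset L^\infty$, we obtain
\be
|\Phi-q|+\|\pa_q\Phi-{\rm id}\|+\|\pa_q^2\Theta\|\leq C|\e|\qquad(q\in\R^n,\ |\xi|=1).\label{est}
\ee
The functions in a compact subset of ${\cal W}$ decay uniformly at infinity. Hence, for fixed $\xi$,
\be
\Phi-q\to0,\qquad\pa_q\Phi\to{\rm id}\qquad(q\to\infty).\label{dec}
\ee

The whole construction rests on two identities.

\begin{lem}\label{lemkey}
We have
\be
\pa_\xi\Phi=\pa_q\Phi\cdot\pa_q\Theta,\label{key1}
\ee
\be
\kappa(\Phi)\det\pa_q\Phi=1,\qquad\mbox{where }\ \kappa:=1-\e^2(\psi_{x^1x^1}\psi_{x^2x^2}-\psi_{x^1x^2}^2).\label{key2}
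\ee
\end{lem}
\pf Let $A(t)=\pa_qx(t)$, $B(t)=\pa_\xi x(t)$ and $m=\pa_q\Theta=\frac1\pi\int aA\,dt$. Differentiating (\ref{bvp}) gives
\[A={\rm id}-H[aA],\qquad B=t\,{\rm id}-H[aB].\]
By (\ref{comm}), $tA=t\,{\rm id}-H[a\,tA]-m$. Also $Am=m-H[aAm]$. So $Y:=B-tA-Am$ satisfies $Y=-H[aY]$. Since $a$ has compact support, $Y\in L^2$. Since $\sup\|a\|\leq1/2$, $Y=0$. At $t=0$ this is (\ref{key1}).

Next, $({\rm id}+ia)A={\rm id}+\pa_qw+iH\pa_qw$. Therefore $\det[({\rm id}+ia)A]-1\in{\cal W}_+$. By (\ref{f}), $\det({\rm id}+iDf)=\kappa$, which is real. Thus $\kappa(x)\det A-1$ is a real element of ${\cal W}_+$, and it vanishes. \qed

\section{Proof of Theorem \ref{thm1}}

{\it Proof of (a) and (b)}: Let $\e$ be small. By (\ref{est}), each $\Phi(\cdot,\xi)$ is a diffeomorphism of $\R^n$. Define $V$ by
\[V(\Phi(q,\xi),\xi):=\xi^c\pa_{q^c}\Phi.\]
It is homogeneous of degree one in $\xi$. By (\ref{key1}), the operators
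\[D_b:=\pa_{\xi^b}-(\pa_{q^b}\Theta^d)\,\pa_{q^d}\]
annihilate $\Phi$. So $D_b$ is differentiation in $\xi^b$ at a fixed point $x=\Phi(q,\xi)$. Applying $\pa_{q^c}$ to $D_b\Phi=0$, we get
\[D_b\pa_{q^c}\Phi=(\pa_{q^b}\pa_{q^c}\Theta^d)\,\pa_{q^d}\Phi.\]
The contraction of the right side with $\xi^c$ is zero by (\ref{inv}). Consequently
\be
E_b=D_bV=\pa_{q^b}\Phi,\qquad\Gamma^d_{bc}=\pa_{q^b}\pa_{q^c}\Theta^d.\label{EG}
\ee
The $E_b$ are coordinate vector fields, so they commute. By (\ref{est}), the derivative of $V(x,\cdot)$ is uniformly $O(\e)$-close to the identity. Hence $V(x,\cdot)$ is a diffeomorphism of $\R^n\setminus\{0\}$, and $V$ is a flat trivialization.

Define $F$ by $F(V(x,\xi))=\phi(\xi)$. Formulas (\ref{g}), (\ref{est}) and (\ref{EG}) show that $F$ is a Finsler metric and prove (b). By Lemma \ref{lemflat}, ${\bf K}=0$, and the geodesics are the curves (\ref{bvp}), which are defined for all $t$. By (\ref{key2}), the form $\nu=\kappa\,dx^1\wedge\cdots\wedge dx^n$ satisfies $\nu(E_1,\dots,E_n)=1$. Thus ${\bf S}=0$. Note also that $dP_x={\rm id}+O(\e)$, so (\ref{pinch}) holds for small $\e$.

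\bigskip\noindent
{\it Proof of (c)}: Since $dV_F(E_1,\dots,E_n)$ is constant, $\tau=\frac12\ln\det(g_{bc})+{\rm const}$. As a function of $(q,\xi)$, it satisfies $\tau(q+t\xi,\xi)=\tau(q,\xi)$. Differentiating this in $\xi^b$, we find that $I_b:={\bf I}(E_b)=D_b\tau$ satisfies
\be
I_b(t)=I_b(0)-t\,\pa_{q^b}\tau\label{I}
\ee
along the geodesic (\ref{bvp}). The frame $(E_b)$ is covariantly constant along it by (\ref{tors}). So ${\bf J}(E_b)=-\pa_{q^b}\tau$.

We claim that ${\bf J}\not\equiv0$. Let $g^0_{bc}=\frac12[\phi^2]_{\xi^b\xi^c}$, with inverse $g_0^{bc}$, and write $f=\e f_0$. By (\ref{g}) and (\ref{EG}),
\[\tau=\tau_0(\xi)-\frac{\e}{2\pi}\,g_0^{bc}\pa_{q^b}\pa_{q^c}u+O(\e^2),\qquad u:=\tfrac12[\phi^2]_{\xi^d}\int f_0^d(q+t\xi)\,dt.\]
Choose $k$ with $\hat\psi(k)\neq0$ and $(k_1,k_2)\neq0$, and take $\xi=(k_2,-k_1,0,\dots,0)$. Then $k\in\xi^\perp$ and $\hat f_0(k)=i\hat\psi(k)\xi$. The function $u$ has compact support on $\xi^\perp$. Its Fourier transform at $k$ is a nonzero multiple of $\hat\psi(k)\phi^2(\xi)$. Therefore $g_0^{bc}\pa_{q^b}\pa_{q^c}u$ is not constant in $q$, and the claim holds for small $\e\neq0$.

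So $F$ is not a Landsberg metric, hence not a Berwald metric. Since ${\bf S}=0$, it is not a Douglas metric.

Now normalize $\phi(\xi)=1$ and $q\perp\xi$. If $q+\R\xi$ misses ${\rm supp}\,\psi$, then ${\bf J}=0$ and ${\bf I}$ is uniformly bounded along the geodesic. The other pairs $(q,\xi)$ form a compact set. On it, (\ref{I}) gives $|{\bf I}(t)|=|t|\,|{\bf J}|+O(1)$, because the $g_{bc}$ are constant along geodesics. All geodesics are minimizing, so (\ref{est}) gives $d(x,x')=\phi(x'-x)+O(1)$. Thus, on this compact set,
\[\min\{d(p,x(t)),d(x(t),p)\}=|t|\min\{1,\phi(-\xi)\}+O(1).\]
It follows that ${\cal I}_p(r)=cr+O(1)$, where $c>0$ is the maximum of $|{\bf J}|/\min\{1,\phi(-\xi)\}$.

\bigskip\noindent
{\it Proof of (d)}: Let $h$ be an isometry from $F_f$ to $F_{\tilde f}$. It maps parallel fields to parallel fields, so $h_*V_\xi=\tilde V_{\lambda(\xi)}$ for some map $\lambda$. By (b), $Dh$ and its inverse are bounded. Let $x\to\infty$ along a sequence on which $Dh$ converges to a matrix $L$. By (\ref{dec}), $\lambda(\xi)=L\xi$.

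Differentiating in $\xi$, we get $h_*E_a=L^b_a\tilde E_b$. By (\ref{EG}),
\[h(\Phi(q,\xi))=\tilde\Phi(Lq+b(\xi),L\xi)\]
for some $b(\xi)\in\R^n$. By (\ref{dec}), $b(\xi)=\lim_{x\to\infty}(h(x)-Lx)$, so $b$ is constant. Put
\[Z(x):=L(x+if(x))+b-h(x)-i\tilde f(h(x)).\]
Every point far from the origin lies on a line which misses the support of $f$ and whose image under $x\mapsto Lx+b$ misses the support of $\tilde f$. So $Z$ has compact support. Along each geodesic, $Z=L(w+iHw)-(\tilde w+iH\tilde w)$ has components in ${\cal W}_+$. Hence $Z=0$, which proves (d). \qed

\section{Proof of Theorem \ref{thm2}}

We pass to the universal cover. Thus $M$ is a complete, simply connected, reversible surface with ${\bf K}=0$. A {\it line} is the image of a complete geodesic. Any two points lie on exactly one line. The lines form a surface $Q$, and those meeting a compact set form a compact subset of $Q$. Fix $o\in M$ and let $r=d(o,\cdot)$.

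The plan is to make $TM$ into a complex surface, and then to find three holomorphic sections of a line bundle which straighten all the lines.

\bigskip\noindent{\bf The complex structure.}
On $X:=TM$ define $J\delta_j=\pa_{y^j}$ and $J\pa_{y^j}=-\delta_j$. This is the adapted complex structure of \cite{LS}\cite{DK}. The $N^i_j$ extend by zero to Lipschitz functions, so $J$ is locally Lipschitz across the zero section $M$. Off $M$, the fields $\delta_j-i\pa_{y^j}$ commute, because ${\bf K}=0$ and $N^i_{jk}=N^i_{kj}$. By Theorem \ref{HT}, $X$ is a complex surface. (The same use of that theorem is made in \cite{LM1}.) The holomorphic charts are $C^1$, and they are smooth off $M$.

By reversibility, $N^i_j$ is odd in $y$. This has two consequences. First, $\iota(x,y)=(x,-y)$ is antiholomorphic. Second, for a unit speed geodesic $\gamma$ with image $\ell$, the map
\be
\zeta=t+is\mapsto(\gamma(t),s\dot\gamma(t))\label{line}
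\ee
is a proper holomorphic embedding of the whole plane $\C$, with image $T\ell$. For $\ell\neq m$, the curves $T\ell$ and $Tm$ meet at most once, and transversally.

On $X\setminus M$, for any smooth function $\chi$ on $M$, one computes
\be
\begin{split}
2\pi\,dd^cF&=F_{y^iy^j}\,dx^i\wedge\delta y^j,\\
\pi\,dd^cF^2&=g_{ij}\,dx^i\wedge\delta y^j,\\
2\pi\,dd^c\chi&=(\chi_{x^ix^j}-N^k_{ij}\chi_{x^k})\,dx^i\wedge\delta y^j.
\end{split}\label{levi}
\ee
Since $M$ is a $C^1$ submanifold of real codimension two, it has zero Newtonian capacity in every holomorphic chart. So a continuous function which is plurisubharmonic off $M$ is plurisubharmonic, and its $dd^c$ gives no mass to $M$. In particular, $F$ and $F^2$ are plurisubharmonic on $X$.

For a locally finite measure $\mu$ on $Q$, consider the closed positive current
\[T_\mu:=\int_Q[T\ell]\,d\mu(\ell).\]
On $X\setminus M$, the closed form $dd^cF$ has rank one and its kernel is tangent to the curves $T\ell$. It is therefore the pull-back of an area form on the space of oriented lines. This gives a smooth positive measure $\lambda$ on $Q$ with $dd^cF=T_\lambda$. The equality holds on all of $X$, since neither side gives mass to $M$.

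Suppose that $\mu$ has locally bounded density with respect to $\lambda$. Then $T_\mu$ has continuous local potentials. Indeed, locally $T_\mu\leq C\,dd^cF$. So if $\varphi$ is a potential of $T_\mu$, then $\varphi$ and $CF-\varphi$ are both upper semicontinuous. Local potentials can be chosen to depend linearly on the current. Hence, by Fubini's theorem and the bound on intersection numbers,
\be
\int_{Tm}T_\mu\leq\mu(Q)\qquad\mbox{for every line }m.\label{deg}
\ee

\begin{lem}\label{lemkahler}
$X$ carries a complete K\"ahler metric $\omega$.
\end{lem}
\pf We first show that for each $R$ there is $C_R$ such that
\be
|dr(v)|\leq C_R\sqrt{g_y(v,v)}\qquad(v\in T_xM,\ x\neq o)\label{dr}
\ee
whenever the line tangent to $y$ meets the ball $B_R=\{r\leq R\}$.

Take the flat trivialization of Lemma \ref{lemflat}. View $E(x,\xi)$ as a linear map $\R^2\to T_xM$; it is even in $\xi$. Let $\phi(\xi)=1$. The functions $\Gamma^d_{bc}$ and $g_{bc}$ are constant along geodesics. So $\Gamma^d_{bc}$ and the inverse of $(g_{bc})$ are bounded on the lines which meet $B_R$.

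Let $y=V(x,\xi)$, and let $V(x,\xi')$ be the velocity at $x$ of the unit speed geodesic from $o$. Since $B_R$ is connected, $\xi'$ is joined to $\xi$ or $-\xi$ by an arc of directions whose lines through $x$ all meet $B_R$. Apply Gronwall's inequality to $\pa_{\xi^b}E_c=\Gamma^d_{bc}E_d$ along this arc. It bounds $E(x,\xi')^{-1}E(x,\xi)$ in terms of $R$. By the Gauss lemma, $dr=d\phi_{\xi'}\circ E(x,\xi')^{-1}$. This proves (\ref{dr}).

Choose a smooth function $\rho>0$ on $Q$ such that $dr(v)^2\leq\rho(\ell)g_y(v,v)$ whenever $y\neq0$ is tangent to $\ell$. Put $\omega_1:=\pi\,dd^cF^2+2\pi T_{\rho\lambda}$. Let $Z$ be a tangent vector of $X\setminus M$ with horizontal part $v$ and vertical part $v'$. Let $v^\perp$ be the component of $v$ which is $g_y$-orthogonal to $y$. By (\ref{levi}),
\[|Z|^2:=\omega_1(Z,JZ)\geq g_y(v,v)+g_y(v',v')+\frac\rho F\,g_y(v^\perp,v^\perp).\]
Since $|dr(y)|\leq F(y)$, it follows that
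\[dF(Z)^2\leq|Z|^2,\qquad dr(Z)^2\leq2(1+F)|Z|^2.\]
So the proper $C^1$ function $\Psi=\ln(1+F^2+r^2)$ satisfies $|d\Psi(Z)|\leq C|Z|$.

Also, $\omega_1$ dominates some continuous Hermitian metric $\gamma_0$ on $X$. Hence, for small $c>0$, it dominates the complete metric $\frac12\gamma_0+c\,i\pa\Psi\wedge\db\Psi$. Theorem \ref{Ri} finishes the proof. \qed

\begin{lem}\label{lemT}
There is a closed positive $\iota$-invariant $(1,1)$-current $T_0$ with continuous local potentials such that $T_0\geq c\omega$ near $o$ for some $c>0$, and $\int_{Tm}T_0\leq1/2$ for every line $m$.
\end{lem}
Here invariance means that $\varphi\circ\iota$ is a local potential whenever $\varphi$ is.

\smallskip
\pf Take coordinates $x$ centered at $o$, defined for $|x|\leq1$. By (\ref{levi}), for large $C\geq1$ the function $v:=\delta-|x|^2+CF^2$ is strictly plurisubharmonic over $\{|x|<1\}$. Fix $0<\delta<1/(4C)$ and put
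\[W=\{|x|^2<2\delta,\ F<1/(2C)\}.\]
Then $v<F$ on $\pa W$ and $v>F$ at $o$. Let $F_1=\max(F,v)$ on $W$ and $F_1=F$ elsewhere. This function is plurisubharmonic, and $F_1-F$ has compact support in $W$.

Let $\mu$ be the restriction of $\lambda$ to the lines meeting $\{|x|^2\leq2\delta\}$. It is a finite measure, and $T_\mu=dd^cF$ on $W$. Put
\[T_0:=\e\big(T_\mu+dd^c(F_1-F)\big).\]
This current is positive and equals $\e\,dd^cv$ near $o$. The term $dd^c(F_1-F)$ has total mass zero on each $Tm$. By (\ref{deg}), it suffices to take $\e$ small. \qed

Choose four distinct lines $\ell_1,\dots,\ell_4$ through $o$ and put
\[T:=T_0+\frac34\sum_{j=1}^4[T\ell_j].\]
Since $X$ is contractible, $T$ is the curvature of a singular metric $h$ on a holomorphic line bundle $L$. Let ${\cal V}$ be the space of holomorphic $L$-valued $2$-forms which are square integrable outside every neighborhood of $o$.

\begin{lem}\label{lemsec}
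(i) Every $1$-jet at $o$ is the jet of an element of ${\cal V}$.

(ii) If $\Omega\in{\cal V}$ and $m$ is a line, then either $\Omega$ vanishes at all points of $Tm$, or it has at most one zero on $Tm$, counted with multiplicity.
\end{lem}
\pf (i) Let $\Omega'$ be a smooth form with the given jet, holomorphic near $o$ and supported where $T_0\geq c\omega$. Locally $h$ is a positive continuous function times $\prod|f_j|^{-3/2}$, where $f_j$ defines $T\ell_j$. This weight is locally integrable away from $o$, so $\db\Omega'$ is square integrable. By Lemma \ref{lemkahler} and Theorem \ref{De}, $\db\Omega'=\db u$ with $u$ square integrable.

Near $o$, the form $u$ is holomorphic and the weight is at least $c|z|^{-6}$ in a holomorphic chart $z$. Hence $u=O(|z|^2)$. Take $\Omega=\Omega'-u$.

(ii) Parametrize an open set of lines by $a=(a_1,a_2)$, and let $U(\zeta,a)$ be the corresponding maps (\ref{line}). The derivatives $\pa_{a_j}U$ are holomorphic in $\zeta$, and they are Jacobi fields for real $\zeta$. Since ${\bf K}=0$, Jacobi fields are affine in a parallel frame. So, modulo $\pa_\zeta U$,
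\[\pa_{a_j}U=(c_j+c_j'\zeta)\,A(\zeta),\qquad c_j,c_j'\in\R,\quad c_1c_2'-c_2c_1'\neq0.\]
Here $A$ is a holomorphic section of the normal bundle. It is the constant linear combination of the $\pa_{a_j}U$ which is parallel along the real axis.

Put $\alpha(\zeta):=\Omega(\pa_\zeta U,A)$, a holomorphic section of $L$ along the curve. The pull-back of the measure $|\Omega|_h^2$ by $U$ is a constant multiple of
\[|c_1c_2'-c_2c_1'|\;|\alpha|_h^2\,|s|\;dt\,ds\,da_1da_2.\]
By Fubini's theorem, for almost every line $m$ and large $R_0$,
\be
\int_{|\zeta|>R_0}|\alpha|_h^2\,|s|\,dt\,ds<\infty.\label{L2}
\ee

Let $m$ be such a line, different from the $\ell_j$. Suppose that $\Omega$ is not identically zero on $Tm$ and has at least two zeros there. Then the same is true of $\alpha$. The mass of $T$ on $Tm$ is at most $7/2$. By Jensen's formula, the mean of $\ln|\alpha|_h$ over $|\zeta|=R$ is at least $(2-\frac72)\ln R-C$ for large $R$. Since $\ln|\sin\theta|$ is integrable, the convexity of the exponential gives
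\[\int_0^{2\pi}|\alpha(Re^{i\theta})|_h^2\,|\sin\theta|\,d\theta\geq cR^{-3}.\]
So the integral (\ref{L2}) is at least $c\int^\infty R^{-1}dR=\infty$, a contradiction.

Thus (ii) holds for almost every line. By Hurwitz's theorem the lines for which (ii) fails form an open set, so there are none. \qed

\noindent{\it Proof of Theorem \ref{thm2}}: The current $T$ is $\iota$-invariant and $X$ is simply connected. So $\iota$ lifts to an antiholomorphic, fiberwise antilinear isometry of $L$. Its square is a constant, which equals $1$ over $M$. This defines a conjugation on ${\cal V}$, and the quotient of two invariant elements is real on $M$.

By Lemma \ref{lemsec}(i), there are invariant $\Omega_0,\Omega_1,\Omega_2\in{\cal V}$ with independent $1$-jets at $o$. Put $z=[\Omega_0:\Omega_1:\Omega_2]$. Near $o$, this is a local diffeomorphism from $M$ to $\R{\rm P}^2$.

For a line $m$, let $d_m$ be the dimension of the span of the restrictions of the $\Omega_j$ to $Tm$. By Lemma \ref{lemsec}(ii), $d_m\leq2$. If $d_m=2$, the same lemma shows that the $\Omega_j$ have no common zero on $Tm$, and that $z$ maps $Tm\cong\C$ injectively into a projective line. So $z$ is a M\"obius map on $Tm$, and $z(m)$ is a real projective line minus one point.

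The lines through $o$ have $d_m=2$ and cover $M$. They correspond bijectively to the real projective lines through $z(o)$. Hence $z:M\to\R{\rm P}^2$ is well defined and injective. In particular, $d_m=2$ for every line $m$, and $z(M)$ is open.

The complement $Y$ of $z(M)$ meets each projective line through $z(o)$ exactly once. Let $\Pi$ be the projective line through two points of $Y$. If $\Pi$ met the open set $z(M)$, it would contain two of its points. It would then contain some $z(m)$, and so would have only one point in $Y$. This is impossible. Thus $\Pi\subset Y$, and therefore $Y=\Pi$.

So $z$ maps $M$ onto the affine plane $\R{\rm P}^2\setminus\Pi$. Along each geodesic it is a real M\"obius map with no finite pole, hence an affine map. By Lemma \ref{lemaff}, $M$ is a Minkowski plane. \qed

\section{Proof of Theorem \ref{thm3}}

Let $V(x,\xi)=P_x\xi$, and identify $T_oM$ with Euclidean $\R^n$. Fix $\eta\neq0$. By (\ref{pinch}) with $\delta\leq1/2$, the commuting fields $E_a(\cdot,\eta)$ have bounded $F$-length, so they are complete. Since $M$ is simply connected, they are the coordinate fields of a global chart $M\cong\R^n$ centered at $o$. In this chart,
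\[\|E(x,\xi)-{\rm id}\|\leq\delta.\]
Since ${\bf S}=0$, every $V_\xi$ preserves $dV_F$, and hence so does every $E_a(\cdot,\xi)$. Taking $\xi=\eta$, we see that $\sigma_F$ is constant. Thus $\pa_{x^k}E^k_a=0$ for all $\xi$.

On $\C^n$, with $z=x+i\xi$, consider the operators
\[L_au:=\tfrac12\big(E^k_a\pa_{x^k}u+i\pa_{\xi^a}u\big)=\tfrac12\big(\pa_{x^k}(E^k_au)+i\pa_{\xi^a}u\big).\]
They commute where $\xi\neq0$. Define $\db_E=\sum d\bar z^a\wedge L_a$ on functions and on $(0,1)$-forms.

Fix $p>2n$. Let ${\cal D}$ be the Banach space of distributions ${\rm div}\,Y$ with $Y\in L^p_{1/2}$, with the quotient norm. Applied to coefficients of forms, we have bounded maps
\[W^{1,p}_{3/2}\xrightarrow{\ \db_E\ }L^p_{1/2}\xrightarrow{\ \db_E\ }{\cal D}.\]
For both maps, $K:=\db_E-\db$ has norm $O(\delta)$.

The composition is zero. Indeed, for $u\in C^\infty_c$ the function $L_bu$ is bounded and its first derivatives are $O(1/|\xi|)$. Since $n\geq2$, it belongs to $W^{1,1}_{\rm loc}$. So $L_aL_bu=L_bL_au$ as distributions. The general case follows by density.

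By Theorem \ref{Mc} with $\beta=5/2$, the operator $\Box=\db\db^*+\db^*\db$, a constant multiple of $\Delta$, maps $W^{1,p}_{3/2}$ onto ${\cal D}$. Its kernel is finite dimensional, so it has a bounded right inverse $G$. For a $(0,1)$-form $v\in L^p_{1/2}$, the form
\[v-\db G\db^*v-\db^*G\db v\]
is harmonic and lies in $L^p_{1/2}$. It is therefore a constant form $\sum c_a(v)\,d\bar z^a$. Put $Av=G\db^*v+\sum c_a(v)\bar z^a$ and $B=\db^*G$. These operators are bounded, and
\be
v=\db Av+B\db v.\label{homot}
\ee

For small $\delta$, the equation $u^j=z^j-AKu^j$ has a solution $u^j\in W^{1,p}_{3/2}$, and $\|u^j-z^j\|=O(\delta)$. Let $v=\db_Eu^j$. By (\ref{homot}) and $\db_Ev=0$,
\[v=B\db(Ku^j)=B\db v=-BKv.\]
Hence $v=0$ if $\delta$ is small enough, depending only on $n$.

So $u=(u^1,\dots,u^n)$ satisfies $L_au=0$. It is continuous and $O(\langle z\rangle^{3/2})$ by Theorem \ref{Mc}. It is smooth for $\xi\neq0$ by elliptic regularity.

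Let $\gamma$ be an integral curve of $V_\xi$. By reversibility, $E(x,-\xi)=E(x,\xi)$. Therefore $u(\gamma(t),s\xi)$ is holomorphic in $t+is$ for both $s>0$ and $s<0$. Being continuous, it is entire. Its growth is of order at most $3/2$, so it is affine.

In particular, $u(x,0)=\frac12\big(u(x,\xi)+u(x,-\xi)\big)$. Thus $u_0:={\rm Re}\,u(\cdot,0)$ is smooth, and it is affine along all geodesics. If $\gamma(0)=0$ and $|\xi|=1$, then
\[du_0(\dot\gamma(0))=u_0(\gamma(1))-u_0(0)=\xi+O(\delta)\neq0.\]
So $du_0$ is invertible at $o$, and Lemma \ref{lemaff} applies. \qed

\section{An Example}

The metrics of Theorem \ref{thm1} are defined implicitly. In dimension two, Lemma \ref{lemflat} also yields a complete metric with ${\bf K}=0$ and ${\bf S}=0$ in closed form. It is a square-root metric of the type studied locally by Yang \cite{Ya}. It is rotationally symmetric, so it belongs to the class considered in \cite{MMH}.

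For $(x,y)\in\R^2$ and a tangent vector $(u,v)$, put
\[z=\sqrt{1+x^2+y^2},\qquad\beta=xv-yu,\qquad\alpha=\sqrt{u^2+v^2+\beta^2},\]
and define
\[F:=\sqrt{\frac{\alpha(\alpha+\beta)}{z}}.\]
Here $\alpha/z$ is the hyperbolic metric, and $\nu=dx\wedge dy/z$ is its area form. Let
\[P=z-x\cos\theta-y\sin\theta,\qquad V_\theta=P^{-1/2}\,(y-z\sin\theta,\ z\cos\theta-x).\]
Then $V_\theta$ is the Hamiltonian field of $2\sqrt P$ with respect to $\nu$. With primes denoting $\theta$-derivatives, a direct computation gives
\[\alpha(V_\theta)=z\sqrt P,\qquad(\alpha+\beta)(V_\theta)=P^{-1/2},\qquad\nu(V_\theta,V'_\theta)=1.\]
The first two identities give $F(V_\theta)=1$. The third says that the Hamiltonians of $V_\theta$ and $V_\theta'$ have constant Poisson bracket, so $[V_\theta,V_\theta']=0$.

Moreover, $(\sqrt P)''=-\frac14\sqrt P+\frac14P^{-3/2}$. Hence
\be
V_\theta''=-\tfrac14(1+3P^{-2})\,V_\theta.\label{Hill}
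\ee
The curve $\theta\mapsto V_\theta$ winds once around $0$ at the origin, and so by continuity at every point. By (\ref{Hill}) it is strongly convex. Lemma \ref{lemflat}, applied to $V(\cdot,\rho e^{i\theta})=\rho V_\theta$, gives ${\bf K}=0$ and ${\bf S}=0$.

The geodesics are the horocycles $P={\rm const}$, traversed at the constant hyperbolic speed $\sqrt P$. So $F$ is complete. If $F$ were a Berwald metric, parallel transport would be linear. The coefficient in (\ref{Hill}) would then be independent of the point, which it is not.

\begin{thebibliography}{MMH}
\bibitem[AZ]{AZ} H. Akbar-Zadeh, {\it Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. {\bf 74}(1988), 281-322.
\bibitem[BCS]{BCS} D. Bao, S. S. Chern and Z. Shen, {\it An Introduction to Riemann-Finsler Geometry}, Springer, 2000.
\bibitem[BRS]{BRS} D. Bao, C. Robles and Z. Shen, {\it Zermelo navigation on Riemannian manifolds}, J. Differential Geom. {\bf 66}(2004), 377-435.
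\bibitem[Ba]{Ba} R. Bartnik, {\it The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. {\bf 39}(1986), 661-693.
\bibitem[Be]{Be} L. Berwald, {\it \"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in denen die Geraden die k\"urzesten sind}, Math. Z. {\bf 30}(1929), 449-469.
\bibitem[Br]{Br} R. Bryant, {\it Geodesically reversible Finsler 2-spheres of constant curvature}, in: Inspired by S. S. Chern, World Scientific, 2006.
\bibitem[De1]{De1} J.-P. Demailly, {\it Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15}(1982), 457-511.
\bibitem[De2]{De2} J.-P. Demailly, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1}(1992), 361-409.
\bibitem[DK]{DK} T. Duchamp and M. Kalka, {\it Singular Monge-Amp\`ere foliations}, Math. Ann. {\bf 325}(2003), 187-209.
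\bibitem[HT]{HT} C. D. Hill and M. Taylor, {\it Integrability of rough almost complex structures}, J. Geom. Anal. {\bf 13}(2003), 163-172.
\bibitem[HKZ]{HKZ} L. Huang, A. Krist\'aly and W. Zhao, {\it Sharp uncertainty principles on general Finsler manifolds}, Trans. Amer. Math. Soc. {\bf 373}(2020), 8127-8161.
\bibitem[KM]{KM} C.-W. Kim and K. Min, {\it Finsler metrics with positive constant flag curvature}, Arch. Math. {\bf 92}(2009), 70-79.
\bibitem[LM1]{LM1} C. LeBrun and L. J. Mason, {\it Zoll manifolds and complex surfaces}, J. Differential Geom. {\bf 61}(2002), 453-535.
\bibitem[LM2]{LM2} C. LeBrun and L. J. Mason, {\it Nonlinear gravitons, null geodesics, and holomorphic disks}, Duke Math. J. {\bf 136}(2007), 205-273.
\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, {\it Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. {\bf 290}(1991), 689-712.
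\bibitem[LZ]{LZ} B. Li and W. Zhao, {\it Hilbert's fourth problem in the constant curvature setting}, arXiv:2510.25171.
\bibitem[MN]{MN} L. J. Mason and E. T. Newman, {\it A connection between the Einstein and Yang-Mills equations}, Comm. Math. Phys. {\bf 121}(1989), 659-668.
\bibitem[Mc]{Mc} R. McOwen, {\it The behavior of the Laplacian on weighted Sobolev spaces}, Comm. Pure Appl. Math. {\bf 32}(1979), 783-795.
\bibitem[MMH]{MMH} X. Mu, H. Miao and L. Huang, {\it Isochronous centers and flat Finsler metrics (I)}, Canad. J. Math.
\bibitem[Ri]{Ri} R. Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175}(1968), 257-286.
\bibitem[Sh1]{Sh1} Z. Shen, {\it Finsler metrics with ${\bf K}=0$ and ${\bf S}=0$}, Canad. J. Math. {\bf 55}(2003), 112-132.
\bibitem[Sh2]{Sh2} Z. Shen, {\it Finsler manifolds with nonpositive flag curvature and constant S-curvature}, Math. Z. {\bf 249}(2005), 625-639; arXiv:math/0311232.
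\bibitem[Sh3]{Sh3} Z. Shen, {\it Projectively flat Finsler metrics of constant flag curvature}, Trans. Amer. Math. Soc. {\bf 355}(2003), 1713-1728.
\bibitem[Sh4]{Sh4} Z. Shen, {\it Differential Geometry of Spray and Finsler Spaces}, Kluwer, 2001.
\bibitem[Ya]{Ya} G. Yang, {\it On a class of Finsler metrics of Einstein-reversibility}, arXiv:1310.3460.
\end{thebibliography}

\end{document}
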